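# Flows Instead of Cuts: Connectivity Problems Beyond Cutwidth and Pathwidth

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic programming along a linear arrangement of a graph takes time exponential in the largest cut. We show that the largest cut can be replaced by a parameter that may be much smaller, without changing the base of the exponent.

Let $\lambda_m$ be the largest number of edge-disjoint paths that lead from a prefix of the arrangement to the suffix that starts $m$ vertices later. Thus $\lambda_0$ is the cutwidth. We solve the six problems studied by Bojikian, Chekan, Hegerfeld and Kratsch, and Hamiltonian Cycle, in time $c^{\lambda_m}2^{o(\lambda_m+m)}n^{O(1)}$, where $c$ is the best known base for cutwidth. The same holds for vertex-disjoint paths and the bases for pathwidth. In particular, the time needed on a path decomposition is exponential only in its adhesion and is subexponential in its width.

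The main tool multiplies the transfer matrix of any sparse constraint system with an arbitrary vector in almost linear time. We derive it from the recent refutation of the Exponential Time Hypothesis by depth reduction. We also solve the six problems in time $2^{O(k^2/\sqrt{\log k})}n^{O(1)}$ on graphs of tree-cut width $k$.

## 1 Introduction

For many hard problems on graphs of small width, the best running time has the form $O^*(c^k)$, and much work has gone into determining $c$. Lokshtanov, Marx and Saurabh [14] began this program for treewidth. Cut&Count [6] extended it to connectivity problems, and Cygan, Kratsch and Nederlof [5] settled Hamiltonian Cycle for pathwidth. Bojikian, Chekan, Hegerfeld and Kratsch [3] found the bases of six connectivity problems for cutwidth, and Hamiltonian Cycle was added in [4].

The lower bounds in these works assume the Strong Exponential Time Hypothesis (SETH). In October 2026, preprints by OpenAI and by Anthropic refuted even the Exponential Time Hypothesis (ETH). Gaspers [8] gives a self-contained proof over arbitrary commutative rings. Subexponential algorithms in the number $n$ of vertices followed for many connectivity problems [11, 12, 17].

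Those algorithms do not help on a long graph of small width, where $n$ is far larger than the width. Nor should we expect time $O^*(2^{o(\mathrm{pw})})$ in general, since for many problems this would imply FPT = W[1] [15]. It is therefore natural to ask which feature of a graph of small width is still responsible for the factor $c^k$.

The reductions in [3, 4, 5, 14] suggest an answer. Each of them builds about $k$ disjoint paths that run side by side through the whole graph. We prove that such paths are necessary: the exponential cost is governed by the number of long disjoint paths, however large the cuts in between may be.

**Our contribution.** Fix a linear arrangement $v_1,\dots,v_n$ and let $V_i=\{v_1,\dots,v_i\}$. For $m\ge0$, let $\lambda_m$ be the maximum, over all $i$, of the number of edge-disjoint paths from $V_i$ to $V\setminus V_{i+m}$. These paths cross a *window* of $m$ vertices. Define $\kappa_m$ in the same way with vertex-disjoint paths. Then $\lambda_0$ is the cutwidth of the arrangement, and $\kappa_0$ is at most its vertex separation number, whose minimum is the pathwidth. Neither sequence increases with $m$.

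| Problem | $c_v$ | $c_e$ |
|---|---|---|
| Connected Vertex Cover (CVC) | 3 | 2 |
| Connected Dominating Set (CDS) | 4 | 3 |
| Odd Cycle Transversal (OCT) | 3 | 2 |
| Feedback Vertex Set (FVS) | 3 | 2 |
| Steiner Tree (ST) | 3 | 3 |
| Connected Odd Cycle Transversal (COCT) | 4 | 4 |
| Hamiltonian Cycle (HC) | $2+\sqrt2$ | $1+\sqrt2$ |

*Table 1. The best known bases for pathwidth ($c_v$) and cutwidth ($c_e$) [3, 4, 5, 6, 14].*

**Theorem 1.** *Given a graph, a linear arrangement and an integer $m\ge 0$, each problem in Table 1 can be solved in time*
$$O^*\big(c_e^{\lambda_m}\,2^{o(\lambda_m+m)}\big)\qquad\text{and in time}\qquad O^*\big(c_v^{\kappa_m}\,2^{o(\kappa_m+m)}\big).$$

Throughout, $o(x)$ stands for $O(x/(\log x)^{1/21})$; we have not optimized this rate. The algorithm for OCT is deterministic. The others have no false positives and accept yes-instances with probability at least $1/2$.

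For $m=0$, Theorem 1 recovers the known bounds for cutwidth and pathwidth up to a subexponential factor. For $m=n$, it gives time $2^{o(n)}$. Between these extremes it improves on both. For example, if at most a $(1-\varepsilon)$-fraction of ctw edge-disjoint paths can cross any window of $100\cdot\mathrm{ctw}$ vertices, then the base for cutwidth drops from $c_e$ to $c_e^{1-\varepsilon+o(1)}$.

By Menger's theorem, Theorem 1 follows from a statement about decompositions.

**Theorem 2.** *Each problem in Table 1 can be solved*

*(a) in time $O^*(c_e^k\,2^{o(k+w)})$, given an ordered partition of the vertices into parts of size at most $w$ such that at most $k$ edges leave each prefix of the partition;*

*(b) in time $O^*(c_v^k\,2^{o(k+w)})$, given a path decomposition with bags of size at most $w$ and adhesion at most $k$.*

*For all problems except HC, (b) extends to rooted tree decompositions in which every bag with more than one child has size at most $k$.*

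The parts and bags may induce arbitrary graphs. Consider a chain of expanders with $w=k(\log k)^{1/25}$ vertices each, in which consecutive expanders are joined by $k$ edges. Its treewidth is $\Omega(w)$, so dynamic programming takes time $2^{\omega(k)}$. Computing each entry of each transition matrix with a subexponential algorithm takes time $c_e^{(2+o(1))k}$. Theorem 2 gives $c_e^{(1+o(1))k}$. Any smaller base in Theorem 2 would improve the corresponding entry of Table 1.

The authors of [3] also ask about tree-like edge separators, among them tree-cut width. Going through treewidth gives time $O^*(2^{O(k^2)})$ for this parameter. We show that the square can be beaten.

**Theorem 3.** *Given a tree-cut decomposition of width $k$, the first six problems in Table 1 can be solved in time $O^*(2^{O(k^2/\sqrt{\log k})})$.*

We do not lower any base in the worst case. We also do not settle the complexity of HC parameterized by treewidth, which is raised in [3, 4].

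**Techniques and closest work.** We use the contraction theorem of [8] as a black box. It computes a single number, whereas a step of a dynamic program maps one exponentially long table to another. Our main step, Theorem 7, closes this gap. Using the depth-reduction argument for arithmetic circuits [1, 18], we write the transition matrix as a short sum of Kronecker products of small matrices. Subexponential contraction has been used inside the bags of a decomposition before [19], but to our knowledge not with a running time that matches the table size.

The remaining ingredients are adaptations of known ones. Low-rank consistency matrices come from [3, 9]. Our sparsification of dense pieces follows the container method of Kleitman and Winston [10]. For HC we follow the recent container arguments in [11, 17], which we combine with the rank-based approach [2, 5].

**Organization.** Section 2 fixes notation and reduces Theorem 1 to Theorem 2. Section 3 treats transfer matrices. Section 4 proves Theorem 2 for coloring-like problems, including the six problems of [3], and Section 5 proves it for HC. Section 6 proves Theorem 3, and Section 7 lists open questions.

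## 2 Preliminaries

Graphs are simple and undirected, logarithms are binary, and $O^*$ hides factors polynomial in the input size. The *adhesion* of a path or tree decomposition is the largest size of an intersection of two adjacent bags.

In each of the first six problems we are given a graph $G$ and a budget, and we seek a vertex set $S$ within the budget.

- In CVC, CDS, ST and COCT, the graph $G[S]$ must be connected. In addition, $S$ must respectively cover all edges, dominate all vertices, contain the given terminals, or leave $G-S$ bipartite.
- In OCT and FVS, the graph $G-S$ must be bipartite or a forest, respectively.

**Lemma 4.** *Given a linear arrangement and $m$, we can compute in polynomial time*

*(a) an ordered partition with parts of size at most $2m+1$ and at most $\lambda_m$ edges leaving each prefix;*

*(b) a path decomposition with bags of size at most $2m+1+2\kappa_m$ and adhesion at most $\kappa_m$.*

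*Proof.* Let $i_0,\dots,i_p$ be the numbers $i_j=1+j(m+1)$ with $i_j+m<n$. If there are none, one part or bag suffices.

(a) By Menger's theorem there are sets $V_{i_j}\subseteq A_j\subseteq V_{i_j+m}$, each left by at most $\lambda_m$ edges. They form a strictly increasing chain. Take the parts $A_0,A_1\setminus A_0,\dots,V\setminus A_p$.

(b) For each $j$, choose a separation $(A_j,B_j)$ of minimum order $|A_j\cap B_j|$ subject to $V_{i_j}\subseteq A_j$ and $V\setminus V_{i_j+m}\subseteq B_j$. Its order is at most $\kappa_m$.

The separation $(A_j\cap A_{j+1},B_j\cup B_{j+1})$ is feasible for $j$, and $(A_j\cup A_{j+1},B_j\cap B_{j+1})$ is feasible for $j+1$. Their orders have the same sum as the two original orders, so both are minimum. Replacing separation $j+1$ by the second one, for $j=0,1,\dots$ in turn, makes the separations nested.

The bags $A_0,\ A_1\cap B_0,\ \dots,\ A_p\cap B_{p-1},\ B_p$ form a path decomposition with adhesion sets $A_j\cap B_j$. A vertex of $A_{j+1}\cap B_j$ lies in one of the two adjacent adhesion sets or in $V_{i_j+2m+1}\setminus V_{i_j}$. The first and last bags are bounded in the same way. ∎

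Thus Theorem 2 implies Theorem 1.

**Constraint systems.** A *system* over a commutative ring $R$ consists of variables with finite domains and of constraints. A constraint is a table that assigns an element of $R$ to each assignment of its scope. The *partition function* is the sum, over all assignments of the variables, of the product of all constraints. The *width* of a variable or constraint is the logarithm of its number of assignments.

**Theorem 5** (Gaspers [8, Theorem 27 and Section 2.1]). *If the widths of the constraints are at most $B$ and sum to $L$, then the partition function can be computed with $2^{O(L/\sqrt{\log(2+L/B)})}$ operations, plus a number linear in the input size. The algorithm accesses $R$ only through additions and multiplications, starting from $0$, $\pm1$ and values of constraints.*

A system has *size at most $N$* if the following hold:

- it has at most $N$ variables and constraints;
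- their widths sum to at most $N$;
- each of them has width at most $\sqrt N$.

## 3 Transfer Matrices

Declare some variables of a system to be *inputs* and some to be *outputs*; a variable may be both. The *transfer matrix* $A$ has a column for each assignment $\alpha$ of the inputs and a row for each assignment $\beta$ of the outputs. The entry $A[\beta,\alpha]$ is the part of the partition function contributed by the assignments that extend both $\alpha$ and $\beta$.

We need a fact about arithmetic circuits whose indeterminates are divided into groups $1,\dots,q$. Such a circuit is *typed* if every gate $u$ has a type $\tau(u)\subseteq[q]$ that obeys the following rules:

- An indeterminate of group $i$ has type $\{i\}$.
- A constant has type $\emptyset$, except that the constant zero may have any type.
- A sum has two children, both of its own type.
- A product has two children, whose types partition its type.

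Every monomial of the polynomial $P_u$ computed at $u$ then has exactly one indeterminate from each group in $\tau(u)$ and no others.

Conversely, suppose that a polynomial of this form for $[q]$ has a circuit of size $s$. Then it has a typed circuit of size $O(3^qs)$. To obtain it, replace each gate $u$ by its components $u_T$ for $T\subseteq[q]$, using $(u+v)_T=u_T+v_T$ and $(uv)_T=\sum_{J\subseteq T}u_Jv_{T\setminus J}$.

**Lemma 6.** *Let $P$ have a typed circuit of size $s$ and type $[q]$, and let $t=\lceil\delta q\rceil$ with $0<\delta\le1$. Then $P$ is a sum of at most $(2^{2/\delta}s)^{2/\delta}$ products. The factors of each product have types of size at most $t$ that partition $[q]$, and they have typed circuits of size at most $2^{2/\delta}s$. The representation can be computed in time polynomial in its size.*

*Proof.* Suppose that the output type $T$ has more than $t$ elements. Let $\mathcal G$ be the set of gates $g$ with $t/2<|\tau(g)|\le t$. For $g\in\mathcal G$ and each gate $u$ with $|\tau(u)|>t/2$, define
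$$H_{u,g}=\begin{cases}[u=g]&\text{if }|\tau(u)|\le t,\\ H_{u',g}+H_{u'',g}&\text{if }|\tau(u)|>t\text{ and }u=u'+u'',\\ H_{u',g}\,P_{u''}&\text{if }|\tau(u)|>t\text{ and }u=u'u''\text{ with }|\tau(u')|\ge|\tau(u'')|.\end{cases}$$
For a zero constant of larger type, put $H_{u,g}=0$. In the third case $|\tau(u')|>t/2$, so the definition makes sense.

By induction, $P_u=\sum_{g\in\mathcal G}P_gH_{u,g}$, and $H_{u,g}=0$ unless $\tau(g)\subseteq\tau(u)$. For fixed $g$, adding one gate for each $u$ gives a typed circuit for $H_{u,g}$ of type $\tau(u)\setminus\tau(g)$.

Hence $P$ is a sum of at most $s$ products $P_gH_g$, where $H_g$ has a typed circuit of size at most $2s$ and type $T\setminus\tau(g)$. Repeat the argument on each $H_g$ until its type has size at most $t$. Every round removes more than $t/2$ groups, so there are at most $2/\delta$ rounds. ∎

**Theorem 7.** *Let $A$ be the transfer matrix of a system of size at most $N$, with $D_{\rm in}$ columns and $D_{\rm out}$ rows. For any given vector $f$, the product $Af$ can be computed with*
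$$(D_{\rm in}+D_{\rm out})\cdot2^{O(N/(\log N)^{1/4})}$$
*operations.*

*Proof.* **Closing the system.** Call each input and each output a *port*, so that a variable in both roles gives two ports. The ports have total width at most $2N$. Divide them greedily into $q\le2\sqrt N+1$ groups, each of width at most $2\sqrt N$.

For each group $i$ and each assignment $\gamma_i$ of its ports, introduce an indeterminate $y_{i,\gamma_i}$. Add a constraint on the variables of group $i$ whose value is the indeterminate of the induced assignment. The new system, over $R[y]$, has partition function
$$P=\sum_{\gamma_1,\dots,\gamma_q}A[\gamma_1,\dots,\gamma_q]\prod_{i=1}^q y_{i,\gamma_i}.$$
Here we index the entries of $A$ by assignments of all ports.

The new system has $L\le3N$ and $B\le2\sqrt N$. So the bound in Theorem 5 is $2^{O(N/\sqrt{\log N})}$: either $L\le N^{3/4}$, or $L/B\ge N^{1/4}/2$. Run that algorithm and record its ring operations instead of performing them. This yields a circuit for $P$ with constants from $R$. Since $3^q=2^{O(\sqrt N)}$, we obtain a typed circuit of size $2^{O(N/\sqrt{\log N})}$.

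**Splitting.** Apply Lemma 6 with $\delta=(\log N)^{-1/4}$. It writes $P$ as a sum of $2^{O(\delta N)}$ products $P_1\cdots P_p$.

The ports in the groups of one factor $P_j$ have total width at most $2\sqrt N\lceil\delta q\rceil=O(\delta N)$. Arrange the coefficients of $P_j$ in a matrix $A_j$, whose rows are indexed by the output ports and whose columns are indexed by the input ports of these groups. This matrix has $2^{O(\delta N)}$ entries. Each entry is the value of the circuit for $P_j$ at a $0/1$ point, so it can be computed with $2^{O(\delta N)}$ operations.

Comparing coefficients shows that $A$ is the sum of the Kronecker products $A_1\otimes\dots\otimes A_p$, each with a suitable ordering of the ports.

**Multiplying.** To apply one Kronecker product to $f$, apply its factors one at a time. Start with the factors that have at most as many rows as columns. The length of the current vector then first decreases from $D_{\rm in}$ and afterwards increases to $D_{\rm out}$. So it never exceeds $D=\max(D_{\rm in},D_{\rm out})$, and each factor costs $D\cdot2^{O(\delta N)}$ operations. Summing over all products proves the theorem. ∎

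For the proof of Theorem 2 we put
$$x=k+w,\qquad \Delta=\lceil 2+(\log x)^{1/20}\rceil .$$
By increasing $w$, we may assume that $x$ exceeds any given constant. We call a quantity *small* if it is $2^{O(x/(\log x)^{1/21})}$. Two kinds of quantities are small:

- every quantity of the form $\Delta^{O(x/\Delta)}$;
- the overhead in Theorem 7 for $N=\Theta(x\Delta^3)$.

## 4 Coloring-like Problems

### 4.1 Problem Setting

Fix a finite set $C$ of colors and a symmetric matrix $M\in R^{C\times C}$. Given functions $h_v\colon C\to R$, we are interested in
$$Z=\sum_{\sigma\colon V\to C}\ \prod_{v\in V}h_v(\sigma(v))\prod_{uv\in E}M[\sigma(u),\sigma(v)].$$
This includes the coloring-like problems of [3].

A *piece* is a vertex set $B$ with $|B|\le w$ together with a set $F$ of edges on $B$. The pieces depend on the decomposition.

- **Tree decomposition.** Assign each edge to one bag that contains its ends. The pieces are the bags with at most one child, together with their assigned edges.
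- **Ordered partition.** The pieces are the subgraphs induced by the parts. Edges between different parts are called *outer*. We allow outer edges to use a different symmetric matrix $M'$ in the definition of $Z$. It is given as a product $M'=UU'$ of inner dimension $\rho$.

A *list assignment* on a piece gives a set $a(v)\subseteq C$ to each $v\in B$. A coloring *respects* it if $\sigma(v)\in a(v)$ for all $v\in B$. An edge $uv\in F$ is *active* if $M[c,c']\ne1$ for some $c\in a(u)$ and $c'\in a(v)$.

A *sparse family* is a small set of list assignments with two properties: each member has $O(x\Delta)$ active edges, and no coloring respects two members.

Given a sparse family for every piece, we call a coloring of $G$ *admitted* if it respects a member of every family. Let $Z^*$ be the contribution of the admitted colorings to $Z$.

### 4.2 Dynamic Programming

**Lemma 8.** *Given the sparse families, $Z^*$ can be computed with $O^*(|C|^k2^{o(x)})$ operations on a tree decomposition as in Theorem 2(b). On an ordered partition as in Theorem 2(a), it can be computed with $O^*(\rho^k2^{o(x)})$ operations.*

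*Proof.* First consider a tree decomposition. Assign the factor $h_v$ to the topmost bag that contains $v$. Let $S_t$ be the intersection of the bag $B_t$ with its parent, where $S_t=\emptyset$ at the root.

For $\beta\in C^{S_t}$, consider the colorings of the vertices in the subtree of $t$ that extend $\beta$ and respect a member of each family in that subtree. Let $T_t[\beta]$ be the sum, over these colorings, of the product of all factors assigned to the subtree. The table at the root is $Z^*$.

If $t$ has several children, then $|B_t|\le k$. We compute $T_t$ by enumerating the colorings of $B_t$ and multiplying the corresponding entries of the children.

Otherwise, let $f$ be the table of the child, or the scalar $1$ if $t$ is a leaf. For each member $a$ of the family at $t$, form the following system:

- Its variables are the colors of $B_t$.
- Its constraints are the lists $a(v)$, the factors $h_v$ assigned to $t$, and the active edges.
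- Its inputs are the vertices shared with the child, and its outputs are $S_t$.

The system has size $O(x\Delta)$. Let $A_a$ be its transfer matrix. Inactive edges contribute the factor $1$, and no coloring respects two members. Hence $T_t=\sum_aA_af$, and Theorem 7 gives the claimed bound.

Now consider an ordered partition $W_1,\dots,W_r$. Let $E_i$ be the set of edges that leave $W_1\cup\dots\cup W_i$. For each outer edge $e=uv$ with $u$ in the earlier part, write
$$M'[\sigma(u),\sigma(v)]=\sum_{s_e\in[\rho]}U[\sigma(u),s_e]\,U'[s_e,\sigma(v)].$$
Assign the first factor to $u$ and the second to $v$.

For part $i$ and a member $a$ of its family, take as variables the colors of $W_i$ and the $s_e$ with $e\in E_{i-1}\cup E_i$. The constraints are the lists, the active edges, and all factors assigned to vertices of $W_i$. The inputs are the $s_e$ with $e\in E_{i-1}$, and the outputs are those with $e\in E_i$.

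This system again has size $O(x\Delta)$, and its transfer matrix $A_{i,a}$ has at most $\rho^k$ rows and columns. With $A_i=\sum_aA_{i,a}$, distributivity gives $Z^*=A_r\cdots A_1$. We evaluate this product from right to left using Theorem 7. ∎

### 4.3 Sparsification

**Lemma 9.** *If $M$ has entries in $\{0,1\}$, then sparse families with $Z^*=Z$ can be computed in time $O^*(2^{o(x)})$.*

*Proof.* Fix a piece. Say that two pairs $(u,c),(v,c')\in B\times C$ *conflict* if $uv\in F$ and $M[c,c']=0$. Initially all pairs are available. While some available pair conflicts with more than $\Delta$ available pairs, take the first such pair $(v,c)$ and branch in two ways:

1. Make $(v,c)$ unavailable.
2. *Choose* $(v,c)$. Make unavailable all pairs that conflict with it and all other pairs at $v$.

At a leaf, output the lists formed by the available pairs. They have at most $|C|w\Delta$ active edges.

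Each choice removes more than $\Delta$ pairs, so a branch contains at most $|C|w/\Delta$ choices. A leaf is determined by its set of chosen pairs. Hence there are $\Delta^{O(x/\Delta)}$ leaves.

Two different leaves disagree on whether some vertex $v$ has some color $c$, so no coloring respects both. Finally, every coloring without a conflict can follow its own branch down to a leaf. All other colorings contribute zero to $Z$. ∎

Together, Lemmas 8 and 9 count the list homomorphisms to any fixed graph $H$ in time $O^*(\rho^k2^{o(k+w)})$ on an ordered partition. Here $\rho$ is the rank of the adjacency matrix of $H$, and the same holds for counting modulo a prime with the rank taken over that field.

### 4.4 Five Problems

For CVC, ST, CDS and COCT we use the Cut&Count formulations of [3, 6]. The colors $L$ and $R$ mark the two sides of a cut of the solution $S$. The matrix $M=M'$ is zero on the following unordered pairs and one elsewhere.

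| Problem | Colors | Zero pairs | $\rho$ over $\mathbb F_2$ |
|---|---|---|---|
| CVC | $X,L,R$ | $XX,\ LR$ | 2 |
| ST | $X,L,R$ | $LR$ | 3 |
| CDS | $A,F,L,R$ | $LR,\ LF,\ RF$ | 3 |
| COCT | $A,B,L,R$ | $LR,\ AA,\ BB$ | 4 |

For CVC and CDS, the rows of $M$ sum to zero over $\mathbb F_2$, which gives the stated values of $\rho$.

We test the empty solution directly. Otherwise, we try each vertex $v^*$ as a member of $S$. Draw independent uniform weights $\omega(v),\omega'(v)\in[4n]$ and work in $\mathbb F_2[y,z]/(y^{n+1},z^{4n^2+1})$. Put $h_v(L)=h_v(R)=yz^{\omega(v)}$. For COCT put $h_v(A)=z^{\omega'(v)}$. All other values are $1$. Finally, forbid every color but $L$ at $v^*$, and forbid $X$ at the terminals in ST, by setting the corresponding values to zero.

Fix a set $S\ni v^*$, and for COCT also fix the set of vertices colored $A$. Every component of $G[S]$ must be monochromatic. So $S$ has $2^{\mathrm{cc}(G[S])-1}$ colorings, where cc counts components. In CDS, each undominated vertex may be colored $A$ or $F$, while each dominated vertex outside $S$ must be colored $A$. In the other three problems, the zero pairs and forbidden colors enforce the remaining requirement.

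Hence exactly the solutions contribute an odd number of colorings. For COCT, a solution comes together with a bipartition of $G-S$.

Suppose there is a solution of size $j$ that contains $v^*$. By the Isolation Lemma [16], with probability at least $1/2$ the lightest one is unique. The coefficient of $y^j$ in $Z$ is then nonzero. If there is no such solution, this coefficient is zero. Lemmas 8 and 9 now prove Theorem 2 for these four problems.

For **OCT**, use the colors $X,A,B$ and the zero pairs $AA$ and $BB$. Put $h_v(X)=y$ and $h_v(A)=h_v(B)=1$. Let $\xi(X)=0$, $\xi(A)=1$ and $\xi(B)=-1$. On outer edges use
$$M'[c,c']=1-\xi(c)\xi(c').$$
This matrix is nonnegative, has the same zeros as $M$, and factors over $\mathbb Z$ with $\rho=2$.

The coefficient of $y^j$ in $Z$ is therefore positive exactly if there is an odd cycle transversal of size $j$. It is at most $3^n2^{|E|}$, so we may compute modulo $y^{n+1}$ and $2^{2n+|E|+1}$. This proves Theorem 2 for OCT.

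### 4.5 Feedback Vertex Set

Use the colors $X,L,R$, where $X$ marks deleted vertices. Let $\xi(X)=0$, $\xi(L)=1$ and $\xi(R)=-1$, and put
$$M[c,c']=M'[c,c']=1+\xi(c)\xi(c').$$
This matrix factors over $\mathbb Z$ with $\rho=2$. Let $h_v(X)=2yz^{\omega(v)}$ and $h_v(L)=h_v(R)=1$, with random weights $\omega$ as above.

The colorings with deleted set $S$ contribute
$$2^{|S|+|E(G-S)|+\mathrm{cc}(G-S)}\;y^{|S|}z^{\omega(S)}=2^{\,n+\nu(G-S)}\,y^{|S|}z^{\omega(S)}.$$
Here $\nu(H)=|E(H)|-|V(H)|+\mathrm{cc}(H)$, which is nonnegative and vanishes exactly for forests.

We compute modulo $2^{n+1}$ and truncate in $y$ and $z$ as before. Then exactly the feedback vertex sets contribute, and the Isolation Lemma applies.

Since $M$ has entries equal to $2$, Lemma 9 does not apply. The following lemma replaces it. It shows that $Z^*\equiv Z\pmod{2^{n+1}}$, and so completes the proof of Theorem 2 for FVS.

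**Lemma 10.** *In time $O^*(2^{o(x)})$ we can compute sparse families such that admission of a coloring depends only on its deleted set, and every coloring that deletes a feedback vertex set is admitted.*

*Proof.* Fix a piece $(B,F)$; neighbors refer to this graph. Each vertex is *kept*, *deleted* or *undecided*, with list $\{L,R\}$, $\{X\}$ or $C$, respectively. Initially all vertices are undecided. Let $K$ be the set of kept vertices. Call an undecided vertex *free* if it has at most one neighbor in $K$.

While some undecided vertex has more than $\Delta$ free neighbors, take the first one and branch on whether it is kept or deleted. A vertex can gain a kept neighbor at most twice while it is free. Hence $|K|\le2w/\Delta$.

When this process stops, let $P$ be the set of undecided vertices that are not free. If a forest contains $K$ and $p$ vertices of $P$, then it has at least $2p$ edges on these $|K|+p$ vertices. So $p\le|K|$.

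Branch on all sets $P'\subseteq P$ of size at most $|K|$. Keep $P'$ and delete $P\setminus P'$. Discard the branch if $K\cup P'$ spans a cycle, and otherwise output its lists.

A leaf is determined by $K$ and $P'$, so there are $\Delta^{O(x/\Delta)}$ leaves. Different leaves disagree on whether some vertex is deleted. Every induced forest reaches an output leaf.

It remains to count the active edges, that is, the edges without a deleted end. There are at most $w$ inside $K\cup P'$ and at most $w$ between $K$ and the free vertices. Every other active edge joins a vertex that is free or in $P'$ to a free vertex, so there are at most $w\Delta$ of those. ∎

## 5 Hamiltonian Cycle

We treat both parts of Theorem 2 at once. Vertices are *mandatory* or *optional*, and a *solution* is a cycle through all mandatory vertices. We prepare a path decomposition $B_1,\dots,B_r$ with $S_i=B_i\cap B_{i+1}$ and $S_0=S_r=\emptyset$, together with a partition of the edges into sets $F_i$ on $B_i$.

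- In case (b), all vertices are mandatory. We remove bags that are contained in an adjacent bag and assign each edge to one bag containing its ends.
- In case (a), we subdivide every outer edge with an optional vertex. The bag $B_i$ consists of the $i$th part and the subdivision vertices of $E_{i-1}\cup E_i$. The set $F_i$ consists of the edges incident with the $i$th part. Each vertex of $S_i$ then has exactly one incident edge in $F_1\cup\dots\cup F_i$.

In both cases $|B_i|\le2x$ and $|S_i|\le k$. Moreover, $B_1\setminus S_1$ and $B_r\setminus S_{r-1}$ contain mandatory vertices.

Put $t=\lceil x/\Delta\rceil$. If the input graph has at most $t$ vertices, we use the standard $O^*(2^t)$ algorithm. So we assume that every solution has more than $t$ edges.

### 5.1 The Basis of Matchings

For a multiset $D$ of edges, let $\mathrm{cyc}(D)=1$ if $D$ is a single cycle, and let $\mathrm{cyc}(D)=0$ otherwise. Two parallel edges count as a cycle.

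Let $U=\{u_1<\dots<u_{2p}\}$ with $p\ge1$, and divide it into the groups
$$\{u_1\},\ \{u_2,u_3\},\ \dots,\ \{u_{2p-2},u_{2p-1}\},\ \{u_{2p}\}.$$
For $a\in\{0,1\}^{p-1}$, let $X_U(a)$ be the perfect matching with one edge between any two consecutive groups, where $a_j$ says which vertex of the $j$th pair is matched to the left. Then $\mathrm{cyc}(X_U(a)+X_U(b))=1$ exactly if $b$ is the complement $\bar a$.

Cygan, Kratsch and Nederlof [5] prove that the matrix $(\mathrm{cyc}(Y+Y'))$, indexed by the perfect matchings $Y,Y'$ on $U$, has rank $2^{p-1}$ over $\mathbb F_2$. So the matchings $X_U(a)$ index a basis, and in characteristic two
$$\mathrm{cyc}(P+Q)=\sum_{a}\mathrm{cyc}(P+X_U(a))\cdot\mathrm{cyc}(X_U(\bar a)+Q).\tag{1}$$

This identity holds for all edge multisets $P,Q$ such that all degrees in $P+Q$ are $0$ or $2$ and $U\ne\emptyset$ is the set of vertices of degree one in $P$. Indeed, if $P$ or $Q$ contains a cycle, both sides vanish. Otherwise we contract their paths and obtain perfect matchings on $U$.

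### 5.2 Sparsification

Give the $j$th edge of the graph the weight $2^j$.

**Lemma 11.** *For each $i$ we can compute, in time $O^*(2^{o(x)})$, a small family $\mathcal K_i$ of subsets of $F_i$, each of size $O(x\Delta^3)$, with the following property. If $H$ is the lightest solution, then $H\cap F_i$ is contained in a member of $\mathcal K_i$.*

*Proof.* For a nonempty union $S$ of disjoint paths with set of ends $U$, let $\chi(S)=(\mathrm{cyc}(S+X_U(a)))_a$. We define families $\mathcal E_0,\dots,\mathcal E_t$ of subsets of $F_i$, starting with $\mathcal E_0=\{\emptyset\}$.

The candidates for $\mathcal E_j$ are the unions of disjoint paths obtained by adding one edge of $F_i$ to a member of $\mathcal E_{j-1}$. Group the candidates by their degree functions. Scan each group in order of increasing weight, and retain a set if its vector $\chi$ is not spanned by the vectors retained earlier in the group.

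There are at most $\binom{4x}{2j}$ degree functions, and the vectors have at most $2^j$ coordinates. Hence
$$|\mathcal E_j|\le(2e\Delta)^{2t}\,2^t\le(8\Delta)^{2t}.$$
Gaussian elimination computes all these families within the claimed time.

We claim that every $S\subseteq H\cap F_i$ with $|S|=j\le t$ lies in $\mathcal E_j$. By induction, $S$ is a candidate. Suppose that it is not retained. Then $\chi(S)$ is a sum of vectors $\chi(S')$ of lighter sets with the same degrees. By (1), one of them satisfies $\mathrm{cyc}(S'+(H\setminus S))=1$. This cycle has the same vertices as $H$, so it has no parallel edges and is a lighter solution. This contradiction proves the claim.

Let $n(S)$ be the number of members of $\mathcal E_t$ that contain $S$, and put $\theta=(8\Delta)^{-4}$. For $n(S)>0$, define
$$K(S)=\{e\in F_i: n(S\cup\{e\})\ge\theta\,n(S)\}.$$
Since $\sum_en(S\cup\{e\})=t\,n(S)$, we have $|K(S)|\le t/\theta=O(x\Delta^3)$. Let $\mathcal K_i$ consist of all $S\in\mathcal E_0\cup\dots\cup\mathcal E_t$, together with the sets $K(S)$ for those among them with $n(S)>0$.

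If $|H\cap F_i|\le t$, then $H\cap F_i\in\mathcal K_i$ by the claim. Otherwise, the claim shows that $n(S)\ge1$ for every $S\subseteq H\cap F_i$ of size at most $t$.

Start with $S=\emptyset$, and add edges of $H\cap F_i$ that lie outside the current $K(S)$ for as long as possible. After $j$ steps, where $1\le j\le t$, we have
$$1\le n(S)<\theta^j(8\Delta)^{2t},$$
and therefore $j<t/2$. So the process stops with a set $S\in\mathcal E_{|S|}$ that satisfies $H\cap F_i\subseteq K(S)$. ∎

### 5.3 Dynamic Programming

Introduce indeterminates $z_e$ for the edges and $z_{i,K}$ for $K\in\mathcal K_i$, and write $z^P=\prod_{e\in P}z_e$. Let
$$\Phi=\sum_{K_1\in\mathcal K_1,\dots,K_r\in\mathcal K_r}\ \prod_i z_{i,K_i}\sum_{\text{solutions }H\subseteq K_1\cup\dots\cup K_r}z^H .$$
All monomials are distinct. By Lemma 11, $\Phi\ne0$ exactly if there is a solution. Its degree is polynomial in the input size. By the Schwartz–Zippel lemma, it suffices to evaluate $\Phi$ at a random point over a field of characteristic two and polynomial size.

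For $0<i<r$, a *state* at $i$ is a pair $(d,a)$ of the following kind:

- $d\colon S_i\to\{0,1,2\}$ is a function whose set $U=d^{-1}(1)$ is nonempty and of even size. In case (a), $d$ takes only the values $0$ and $1$.
- $a\in\{0,1\}^{|U|/2-1}$.

At $0$ and at $r$ there is a single state, with $U$ and $X_U(a)$ empty. Say that a vertex is *finished* if its degree is two, or if it is optional and its degree is zero.

Put $T_0=1$. For $i\ge1$, define
$$T_i[d,a]=\sum_{K_1,\dots,K_i}\ \prod_{j\le i}z_{j,K_j}\sum_P z^P\,\mathrm{cyc}(P+X_U(a)).$$
Here $P\subseteq K_1\cup\dots\cup K_i$ has degrees $d$ on $S_i$ and finishes all other vertices of $B_1\cup\dots\cup B_i$. Then $T_r=\Phi$.

We claim that $T_i=\sum_{K\in\mathcal K_i}z_{i,K}A_KT_{i-1}$, where
$$A_K[(d,a),(d',a')]=\sum_Qz^Q\,\mathrm{cyc}\big(X_{U'}(\bar a')+Q+X_U(a)\big).\tag{2}$$
In this sum, $U'$ is the set of vertices with $d'=1$, and we extend $d'$ by zero outside $S_{i-1}$. The set $Q$ ranges over the subsets of $K$ for which $d'+\deg_Q$ equals $d$ on $S_i$ and finishes all vertices of $B_i\setminus S_i$.

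For $i=1$ the claim is the definition of $T_1$. For $i>1$, split $P$ into $Q=P\cap F_i$ and the rest $P'$. Both $P'$ and $Q+X_U(a)$ are nonempty, because of the mandatory vertices in the first and last bags and because $U\ne\emptyset$ for $i<r$. If $P'$ has no vertex of degree one, then $P+X_U(a)$ is not a single cycle, and $P$ contributes nothing. Otherwise, apply (1) to $P'$ and $Q+X_U(a)$. This proves the claim.

**Lemma 12.** *After padding with zero rows and columns, $A_K$ is the transfer matrix of a system of size $O(x\Delta^3)$. It has at most $c^k2^{O(1+x/\Delta)}$ rows and columns, where $c=1+\sqrt2$ in case (a) and $c=2+\sqrt2$ in case (b).*

*Proof.* Divide the ordered set $S_i$ into consecutive blocks of $\Delta$ vertices, the last one possibly shorter. Each block gets one output variable. Its value consists of the restriction of $d$ to the block and a string of $\lceil u/2\rceil$ bits, where $u$ is the number of vertices of the block with $d=1$.

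The string stores the bits $a_j$ of the pairs whose first vertex lies in the block. There are at most $\lceil u/2\rceil$ such pairs, and unused positions must be zero. For a block of $b$ vertices, the domain has size at most
$$\sum_d2^{(u+1)/2}=\sqrt2\,c^{\,b}.$$
Encode the states at $i-1$ by input variables in the same way. This gives the bound on the dimensions.

Add a bit for each $e\in K$ that says whether $e\in Q$, with weight $z_e$ if it does. For each $v\in B_i$, add copies of its values under $d$ and $d'$, and a *side* in $\{L,R\}$. Let $D=X_{U'}(\bar a')+Q+X_U(a)$.

We mark one vertex. For $i>1$ it is the first vertex of $U'$, and for $i=1$ it is a fixed mandatory vertex of $B_1\setminus S_1$. We impose the following conditions:

1. The inputs and outputs encode states, and the copies are correct.
2. The degree conditions of (2) hold.
3. The two ends of each edge of $D$ have the same side.
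4. The marked vertex and all vertices of degree zero in $D$ have side $L$.

Under the first two conditions, $D$ is a disjoint union of cycles, one of which contains the marked vertex. If there are $p$ cycles, then there are $2^{p-1}$ valid choices of sides. In characteristic two this number equals $\mathrm{cyc}(D)$, as required.

It remains to express these conditions by constraints of small width. The degree of a vertex in $Q$ is computed by a chain of counters with constant domain, one for each incident edge in $K$. Conditions on an edge of $K$ or on a single vertex then involve a constant number of variables.

The encodings, the edges of the two basis matchings and the marked vertex are checked block by block. Between consecutive blocks we store the following information:

- the parity of the number of earlier vertices in $U$;
- whether $U$ has an earlier vertex and whether it has a later vertex;
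- the bit of an unfinished pair;
- the sides of the at most two edges of $X_U(a)$ that cross this position.

We do the same for $U'$. This information has constant size, and one constraint of width $O(\Delta)$ per block checks its update. Every auxiliary variable is determined by the other variables, so the sum is unchanged. The total size is $O(|K|+x)=O(x\Delta^3)$. ∎

By Theorem 7, each product $A_KT_{i-1}$ takes time $O^*(c^k2^{o(x)})$, and each family $\mathcal K_i$ is small. This completes the proof of Theorem 2, and with it the proof of Theorem 1.

## 6 Tree-Cut Width

A tree-cut decomposition is a rooted tree whose nodes carry disjoint, possibly empty sets $X_t$ that cover $V$. Let $Y_t$ be the union of these sets over the subtree of $t$. If the width is $k$, then $|X_t|\le k$ and at most $k$ edges leave $Y_t$.

Ganian, Kim and Szeider [7] show how to make the decomposition *nice* in polynomial time without increasing its width. In a nice decomposition, all but at most $2k+1$ children $t'$ of a node $t$ satisfy $N(Y_{t'})\subseteq X_t$ and $|N(Y_{t'})|\le2$. We call the children that satisfy these conditions *light*.

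*Proof of Theorem 3.* By Sections 4.4 and 4.5, it suffices to compute $Z$ with the matrix $M$ on all edges.

For each edge $e=uv$, introduce a variable $s_e\in C$. Assign the factor $[\sigma(u)=s_e]$ to $u$ and the factor $M[s_e,\sigma(v)]$ to $v$. The table $T_t$ is indexed by the variables of the edges that leave $Y_t$. Its entries are the product of all factors at vertices of $Y_t$, summed over the colors and edge variables inside $Y_t$.

For each light child, multiply its table by the factors at the other ends of its leaving edges, and sum out the variables of these edges. This takes time $O^*(2^{O(k)})$ and leaves a constraint on at most two vertices of $X_t$. Multiplying constraints with the same scope leaves $O(k^2)$ of them.

Only $O(k^2)$ other edges are incident with $X_t$. So each of the $2^{O(k)}$ entries of $T_t$ is the partition function of a system with $O(k^2)$ constraints of constant width and at most $2k+1$ constraints of width $O(k)$. By Theorem 5, it can be computed with $2^{O(k^2/\sqrt{\log k})}$ operations. ∎

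Every graph of bounded degree has tree-cut width $O(\sqrt n)$: put about $\sqrt n$ vertices on each leaf of a star. So an exponent $k^{2-\varepsilon}$ in Theorem 3 would give time $2^{O(n^{1-\varepsilon/2})}$ on these graphs, far below the bound of Theorem 5.

## 7 Conclusion

For seven connectivity problems, the known bases for cutwidth and pathwidth apply to the number of disjoint paths that cross a window. The window may be longer than this number by an unbounded factor at no cost in the leading exponent. Any future proof that these bases are optimal, for instance from the Primal Pathwidth SETH of Lampis [13], must therefore use graphs in which long disjoint paths make up almost the whole width.

Three questions remain. First, how long may the windows be? Replacing $2^{o(m)}$ by $2^{m^{1-\varepsilon}}$ would already give time $2^{O(n^{1-\varepsilon})}$ when a single window covers the graph. Second, what is the best base in terms of adhesion when large bags may have two children? Our argument uses that a transfer matrix connects only two tables. Third, can Hamiltonian Cycle be solved in time $O^*((2+\sqrt2)^{\mathrm{tw}})$? Here too, the difficulty is a node at which three large tables meet.
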